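\documentclass[a4paper,11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\longrightarrow}
\newcommand{\w}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ma}{\mathcal}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\snbar}{\ov{S}^{\,r}_f(\mathcal{N})}
\newcommand{\snf}{\ov{\mathcal{S}}^{\,r}_f(\mathcal{N})}

\begin{document}
\begin{center}
{\bf\large A SHORT CONSTRUCTION OF THE MODULI SPACE\\[2pt]
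OF LIMIT ROOTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\noindent
{\bf Abstract:}
We give a short algebraic proof of the theorem of Caporaso, Casagrande
and Cornalba that limit roots of a line bundle on a family of nodal
curves have a coarse moduli scheme, finite over the base. Limit roots
are characterized by the existence of a connection, and their moduli
scheme is locally the quotient of a finite scheme by a finite group.
Over non-reduced bases the original definition of a family needs a
correction, which the connection also provides.
}

{\small \tableofcontents}

\section{Introduction}
This paper is about the existence of a compactified moduli space for
roots of line bundles on curves.

Let $f\colon\ma{C}\to B$ be a family of nodal curves over a
quasi-projective scheme, and let $\ma{N}$ be a line bundle on $\ma{C}$
whose degree on the fibers is a multiple of $r$. On a singular fiber
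$\ma{N}$ may have too few $r$-th roots. L.\ Caporaso, C.\ Casagrande
and M.\ Cornalba \cite{CCC} supply the missing ones by inserting
rational curves at the nodes, as Cornalba \cite{cornalba} had done for
theta characteristics. Their main theorem \cite[Theorem 2.4.1]{CCC}
says that the resulting {\it limit roots} have a coarse moduli scheme,
finite over $B$.

The proof in \cite{CCC} is analytic. It puts a family of limit roots
in a normal form near each exceptional curve, builds universal
deformations, determines how automorphisms act on them, and glues the
quotients. Properness is deduced from a stable reduction theorem of
T.\ J.\ Jarvis. The closest other work is Jarvis's own
\cite{jarvis1,jarvis2}, which treats the same problem for stable
curves in the language of torsion-free sheaves. It uses Faltings'
local classification of families of such sheaves, and a deformation
theory based on it, to construct a proper algebraic stack
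{\scshape Root}. There are also compactifications by twisted curves,
due to D.\ Abramovich and Jarvis \cite{AJ} and to A.\ Chiodo
\cite{chiodo}, and by logarithmic line bundles, due to D.\ Holmes and
G.\ Orecchia \cite{HO}. These solve different moduli problems, and
they rest on the moduli theory of twisted curves or on the logarithmic
Picard group.

\bigskip
Our proof of the existence theorem (Theorem \ref{main}) uses no normal
forms, deformation theory, stable reduction or stacks. It depends on
two observations. First, the conditions defining a limit root say
exactly that a certain section is killed by a connection with values
in the dualizing sheaf. This is a linear problem, and in a family it
cuts out a closed subscheme of the base. Second, it pays to trivialize
the root at many points. Its space of sections then becomes a subspace
of a fixed vector space, which gives a fine moduli scheme. The same
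trivializations make limits exist without base change, so this scheme
is finite over $B$. One forgets them by dividing by a finite group.

One point in the statement needs care. In \cite{CCC} families of limit
roots are defined by a condition on the fibers alone. Lemma 3.1.1 of
that paper asserts that all such families have the normal form
mentioned above, and the construction is carried out for families of
that form. The lemma holds over reduced bases, and for $r\leq 2$. For
$r\geq 3$ it fails over non-reduced bases, and the existence theorem
is false if the fiberwise definition is taken literally there (Example
\ref{ex}). We prove in Proposition \ref{comp} that our families are
precisely those which have the normal form. So the functor we
represent is the one for which the construction of \cite{CCC} is made,
with no further hypothesis on $f$, $B$, $\ma{N}$ or $r$. This
comparison occupies section \ref{compsec} and plays no part in the
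proof of the theorem.

Several ingredients are borrowed. The connection carried by a root is
classical in the theory of cyclic covers \cite[\S 3]{EV}; for
connections on nodal curves see \cite[\S 8]{osserman}. Mapping to
Grassmannians by evaluating sections at many points goes back to the
work of Mumford and Seshadri on vector bundles \cite{seshadri1}, and
our map is a finite analogue of the Krichever map. Extending a sheaf
by prescribing lattices at generic points is a device of S.\ Langton
\cite{langton}. The correspondence between blow-ups and torsion-free
sheaves is well known (\cite{jarvis1}, \cite[Proposition 4.2.2]{CCC},
\cite{EP}); we include a proof.

\subsection{Notation}
Schemes are locally noetherian over $\C$, and $r$ is a positive
integer. Unless we say otherwise, ``fiber'' means ``geometric fiber''.
A {\em family of nodal curves} is a flat proper morphism whose fibers
are connected nodal curves.

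A {\em blow-up} $\pi\colon X\to C$ of a nodal curve replaces some of
the nodes by smooth rational curves $E_i$, the {\em exceptional
components}, which $\pi$ contracts. The other components form a
partial normalization $\w{\pi}\colon\w{X}\to C$, and
$E_i\cap\w{X}=\{p_i,q_i\}$. A {\em family of blow-ups} is a morphism
$\pi\colon\ma{X}\to\ma{C}$ of families of nodal curves over $T$ which
is a blow-up on each fiber. It is an isomorphism over the smooth locus
of $\ma{C}\to T$.

We write $\omega$ for the relative dualizing sheaf of a family over
$T$, and $d\colon\ol\to\omega$ for the canonical derivation. A
{\em connection} on a line bundle $\ma{M}$ is an $\ol_T$-linear map
$\nabla\colon\ma{M}\to\ma{M}\otimes\omega$ with
$\nabla(am)=a\nabla m+m\otimes da$. For a coherent sheaf $\ma{F}$ we
put $\PP(\ma{F})=\operatorname{Proj}\operatorname{Sym}\ma{F}$.

\section{Limit roots and connections}
In \ref{defs} and \ref{horiz} we fix a family of nodal curves
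$\ma{C}\to T$ and a line bundle $\ma{N}$ on $\ma{C}$. When $T$ is the
spectrum of an algebraically closed field we write $C,N,X,\dotsc$ for
$\ma{C},\ma{N},\ma{X},\dotsc$

\subsection{The definitions}
\label{defs}
\begin{defi}
A {\em pre-root} of $\ma{N}$ is a triple $(\ma{X},\ma{L},\alpha)$,
where $\pi\colon\ma{X}\to\ma{C}$ is a family of blow-ups, $\ma{L}$ is
a line bundle on $\ma{X}$ of degree $1$ on all exceptional components,
and $\alpha\colon\ma{L}^{\otimes r}\to\pi^*\ma{N}$ is a homomorphism
which does not vanish identically on any non-exceptional component of
any fiber.
\end{defi}
We regard $\alpha$ as a section of
$$\ma{M}:=\pi^*\ma{N}\otimes\ma{L}^{\otimes -r}.$$
On a fiber, $M$ has degree $-r$ on each $E_i$, so $\alpha$ is zero
there. Let $u_i,v_i\geq 1$ be the orders of $\alpha_{|\w{X}}$ at $p_i$
and $q_i$.
\begin{defi}[{\cite[Definition 2.1.1]{CCC}}]
A pre-root over an algebraically closed field is a {\em limit root} if
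$\alpha$ has no zeros off the exceptional components and $u_i+v_i=r$
for all $i$.
\end{defi}

\subsection{Horizontal pre-roots}
\label{horiz}
We call a pre-root {\em horizontal} if $\ma{M}$ has a connection
$\nabla$ with $\nabla\alpha=0$.
\begin{lemma}
\label{residue}
Over an algebraically closed field, a pre-root is horizontal if and
only if it is a limit root.
\end{lemma}
\begin{proof}
A connection on $M$ is the same as a meromorphic connection on its
pull-back to the normalization of $X$ which is regular away from the
preimages of the nodes, and has at most simple poles, with opposite
residues, at the two preimages of each node.

On the non-exceptional components there is exactly one meromorphic
connection killing $\alpha$. Its poles are simple, and its residue at
each point is minus the order of $\alpha$. Orders are non-negative and
the characteristic is zero. So the conditions at the smooth points,
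and at the nodes not lying on any $E_i$, say that $\alpha$ does not
vanish at these points. On $E_i$ the equation $\nabla\alpha=0$ is
empty, and we need a connection on $\ol_{\PP^1}(-r)$ whose only poles
are simple ones at $p_i$ and $q_i$, with residues $u_i$ and $v_i$. By
the residue theorem, one exists if and only if $u_i+v_i=r$.
\end{proof}

\begin{lemma}
\label{closed}
For every pre-root over $T$ there is a closed subscheme
$T^\nabla\subset T$ such that a morphism $T'\to T$ factors through
$T^\nabla$ if and only if the pull-back of the pre-root to $T'$ is
horizontal.
\end{lemma}
\begin{proof}
Let $e\colon\ma{X}\to T$ be the structure map. Suppose first that $T$
is affine and that $\ma{X}$ contains an ample effective Cartier
divisor $D$, flat over $T$. On the affine scheme
$\ma{X}\smallsetminus D$ the bundle $\ma{M}$ is a direct summand of a
free sheaf, so it has a connection $\nabla_0$ there. Replacing $D$ by
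a multiple, we may assume that $\nabla_0$ maps $\ma{M}$ to
$\ma{M}\otimes\omega(D)$, and that $\omega(D)$ and
$\ma{M}\otimes\omega(D)$ have no $H^1$ on the fibers. By the Leibniz
rule the polar part of $\nabla_0$ is $\ol_{\ma{X}}$-linear, so it is a
section $\rho$ of $\omega(D)_{|D}$.

The connections on $\ma{M}$ are the operators $\nabla_0-\ph$, where
$\ph$ is a section of $\omega(D)$ with $\ph_{|D}=\rho$. Hence the
pre-root is horizontal if and only if $(\rho,\nabla_0\alpha)$ lies in
the image of
$$\lambda\colon e_*\omega(D)\la
e_*\bigl(\omega(D)_{|D}\bigr)\oplus
e_*\bigl(\ma{M}\otimes\omega(D)\bigr),\qquad
\ph\mapsto(\ph_{|D},\,\alpha\otimes\ph).$$
This is a map of vector bundles whose formation commutes with base
change. It is injective on each fiber. Indeed, an element of the
kernel is a section of $\omega_X$ vanishing on $\w{X}$; on each
$E_i\simeq\PP^1$ it is then a differential without poles, hence zero.
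So $\lambda$ is the inclusion of a subbundle, and $T^\nabla$ is the
zero scheme of the image of $(\rho,\nabla_0\alpha)$ in the quotient
bundle. We also see that, after any base change, $\nabla$ is unique if
it exists.

In general $D$ exists \'etale locally on $T$: take a sum of sections
through smooth points of all components of a fiber. By uniqueness of
$\nabla$, being horizontal is an \'etale local property, so the
subschemes just constructed descend to $T$.
\end{proof}

\subsection{The moduli problem}
A {\em family of limit roots} is, by definition, a horizontal
pre-root. An {\em isomorphism} of pre-roots consists of an isomorphism
of the blow-ups over $\ma{C}$ and an isomorphism of the line bundles
over it, compatible with the homomorphisms $\alpha$.
\begin{remark}
\label{reduced}
The fibers of a family of limit roots are limit roots, by Lemma
\ref{residue}. Conversely, if all fibers of a pre-root over a reduced
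scheme $T$ are limit roots, then $T^\nabla=T$ and the pre-root is
horizontal. Non-reduced bases are discussed in section \ref{compsec}.
\end{remark}
Given $f\colon\ma{C}\to B$ and $\ma{N}\in\Pic\ma{C}$, let $\snf$ be
the functor which sends a $B$-scheme $T$ to the set of isomorphism
classes of families of limit roots of the pull-back of $\ma{N}$ to
$\ma{C}_T=\ma{C}\times_BT$. The existence theorem of \cite{CCC} is the
following.
\begin{thm}
\label{main}
Let $B$ be a quasi-projective scheme, $f\colon\ma{C}\to B$ a family of
nodal curves, and $\ma{N}$ a line bundle on $\ma{C}$ whose degree on
the fibers is divisible by $r$. Then $\snf$ has a coarse moduli scheme
$\snbar$, which is finite over $B$. In particular $\snbar$ is
quasi-projective, and it is projective when $B$ is.
\end{thm}

\section{Proof of the existence theorem}
We represent a rigidified functor by a scheme $P$, \'etale locally on
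$B$. Then we show that $P$ is finite over $B$, and pass to a quotient.

Besides cohomology and base change, \'etale descent and the valuative
criterion, we use three general facts about a flat projective morphism
$\ma{Y}\to T$.
\begin{enumerate}[(a)]
\item The flat quotients of a coherent sheaf on $\ma{Y}$ with a given
Hilbert polynomial are represented by a projective $T$-scheme, the
Quot scheme \cite[Theorem 2.2.4]{HL}.
\item For a $T$-flat coherent sheaf on $\ma{Y}$, purity of the fibers
is an open condition on $T$ \cite[Proposition 2.3.1]{HL}.
\item For a line bundle $\ma{M}$ on $\ma{Y}$, the functor
$T'\mapsto H^0(\ma{Y}_{T'},\ma{M}_{T'})$ is represented by a scheme
affine and of finite type over $T$ \cite[7.7.6]{EGA3}.
\end{enumerate}

\subsection{Blow-ups and sheaves}
By a {\em rank one sheaf} on a family of nodal curves $\ma{C}\to T$ we
mean a $T$-flat coherent sheaf whose fibers are torsion-free and of
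rank one on every component. It is invertible on the smooth locus of
$\ma{C}\to T$.
\begin{lemma}
\label{dict}
The assignments $(\ma{X},\ma{L})\mapsto\pi_*\ma{L}$ and
$\ma{F}\mapsto(\PP(\ma{F}),\ol(1))$ are inverse equivalences,
compatible with base change, between families of blow-ups with a line
bundle of degree $1$ on the exceptional components, and rank one
sheaves.
\end{lemma}
\begin{proof}
Consider first a single curve. At a node $xy=0$, the completion of a
rank one sheaf $F$ is either free, or isomorphic to the normalization
of the local ring; the latter has generators $s_0,s_1$ and relations
$xs_0=ys_1=0$ (see \cite{seshadri2}). So $\PP(F)$ is the blow-up of
the nodes where $F$ is not free, $\ol(1)$ has degree $1$ on the
exceptional components, and $F=\w{\pi}_*(\ol(1)_{|\w{X}})$.
Conversely, take a pair $(X,L)$. A section of $\ol_{\PP^1}(1)$ is
freely and uniquely determined by its values at two points. Hence
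\begin{equation}
\label{push}
\pi_*L=\w{\pi}_*(L_{|\w{X}}),\qquad R^1\pi_*L=0,
\end{equation}
and $\pi_*L$ generates $L$ and identifies $X$ with $\PP(\pi_*L)$.

Now take a family $(\ma{X},\ma{L})$. Over an affine open subset of
$\ma{C}$, a \v{C}ech complex of $\ma{L}$ is a bounded complex of
$T$-flat modules. It is exact in positive degrees, by \eqref{push},
Nakayama's lemma and descending induction on the degree. So
$\pi_*\ma{L}$ is flat and commutes with base change.

Next we show that $\PP(\ma{F})$ is flat over $T$. \'Etale locally near
a point where $\ma{F}$ is not invertible, embed $\ma{C}$ in a smooth
$T$-scheme $\ma{Y}$ of relative dimension $2$, and choose a surjection
$\ol_{\ma{Y}}^{\oplus 2}\to\ma{F}$. Since $\ma{F}$ is flat, the kernel
commutes with base change, so it too has two local generators. Thus
$\PP(\ma{F})$ is cut out by two equations in $\ma{Y}\times\PP^1$ and
has fibers of dimension one. It is a relative complete intersection,
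hence flat.

Finally, the natural maps $\ma{X}\to\PP(\pi_*\ma{L})$ and
$\ma{F}\to\pi_*\ol(1)$ are maps of $T$-flat objects and are
isomorphisms on the fibers. So they are isomorphisms.
\end{proof}

\subsection{Framed roots}
\label{framed}
In this subsection and the next we assume that $B$ is affine and
connected, and that $f$ has disjoint sections
$\sigma_1,\dotsc,\sigma_n$ in its smooth locus such that
\begin{equation}
\label{num}
2\deg_Z\omega+4\ <\ \frac{\deg_Z\ma{N}}{r}\ <\
\#\{j:\sigma_j\text{ meets }Z\}
\end{equation}
for every irreducible component $Z$ of every fiber. As
$\deg_Z\omega\geq -2$, every $Z$ meets some section. We also assume
that trivializations $\sigma_j^*\ma{N}\simeq\ol_B$ are given.

This can be arranged on an \'etale neighborhood of any closed point
$b\in B$. Sections through given smooth points of $C_b$ exist \'etale
locally, so we may assume that there is a relatively ample line bundle
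$\ma{H}$. Tensoring $\ma{N}$ by $\ma{H}^{\otimes rk}$ and $\ma{L}$ by
$\pi^*\ma{H}^{\otimes k}$ changes neither $(\ma{M},\alpha)$ nor the
functor. So we may assume that
$\ma{N}\otimes\omega^{\otimes -2r}\otimes\ma{H}^{\otimes -4r}$ is
ample on $C_b$. We then choose enough sections to make
$\ma{N}^{-1}(r\sum\sigma_j)$ ample on $C_b$. Ampleness is an open
condition, so \eqref{num} holds after shrinking $B$.

Let $g$ be the genus of the fibers, and put
$h=\frac1r\deg\ma{N}+1-g$.
\begin{lemma}
\label{bound}
Let $(X,L,\alpha)$ be a limit root on a fiber $C$ of $f$, and let
$F=\pi_*L$. Then $F$ is globally generated, $H^1(F)=0$ and $h^0(F)=h$.
A section of $F$ vanishing at all the $\sigma_j$ is zero.
\end{lemma}
\begin{proof}
Let $\nu\colon C^\nu\to C$ be the normalization, $\Sigma\subset C^\nu$
the preimage of the nodes, and $L^\nu$ the pull-back of $L_{|\w{X}}$
to $C^\nu$. Suppose that the normalization of a component $Z$ has
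genus $g_Z$ and contains $k_Z$ points of $\Sigma$, and let $d_Z$ be
the degree of $L^\nu$ on it. Since $u_i,v_i<r$,
$$\tfrac1r\deg_ZN-k_Z\ \leq\ d_Z\ \leq\ \tfrac1r\deg_ZN .$$
The upper bound, \eqref{push} and \eqref{num} give the last assertion.
As $k_Z\leq 2g_Z+k_Z=\deg_Z\omega+2$, the lower bound and \eqref{num}
give $d_Z>2g_Z+k_Z$. Hence $H^1(L^\nu(-\Sigma-\nu^{-1}(c)))=0$ for
every closed point $c\in C$. The direct image of this bundle is a
subsheaf of finite colength of $\mathfrak{m}_cF$. So
$H^1(\mathfrak{m}_cF)=H^1(F)=0$, and $F$ is globally generated.
Finally $\deg M=\sum_i(u_i+v_i-r)=0$, so $\chi(F)=\chi(L)=h$.
\end{proof}

A {\em framed root} over a $B$-scheme $T$ is a family of limit roots
together with isomorphisms
$$\ep_j\colon\sigma_j^*\ma{L}\stackrel{\sim}{\la}\ol_T
\quad\text{such that}\quad
\ep_j^{\otimes r}=\sigma_j^*\alpha\qquad(j=1,\dotsc,n).$$
Here the $\sigma_j$ are viewed as sections of $\ma{X}$. Isomorphisms
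of framed roots must respect the $\ep_j$.
\begin{prop}
\label{rep}
The functor of isomorphism classes of framed roots is represented by a
separated $B$-scheme $P$ of finite type.
\end{prop}
\begin{proof}
Let $\mathrm{Gr}$ be the Grassmannian of rank $h$ subbundles
$\ma{W}\subset\ol^{\oplus n}$ over $B$. Over $\mathrm{Gr}$, take the
Quot scheme of quotients $f^*\ma{W}\to\ma{F}$ with Hilbert polynomial
$k\mapsto h+nk$ with respect to $\ol(\sum\sigma_j)$. Let $Q$ be the
open subscheme where the fibers of $\ma{F}$ are pure, are invertible
at the $\sigma_j$ and have no $H^1$, and where $\ma{W}\to f_*\ma{F}$
is an isomorphism. Over $Q$ the sheaf $\ma{F}$ is a rank one sheaf,
and Lemma \ref{dict} turns it into a pair $(\ma{X},\ma{L})$.

By (c), the choices of a homomorphism $\alpha$ and of isomorphisms
$\ep_j$ are represented by a scheme affine and of finite type over
$Q$. Impose the closed conditions that
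$\ep_j^{\otimes r}=\sigma_j^*\alpha$, and that
\begin{equation}
\label{eval}
\ma{W}=f_*\ma{F}\la\bigoplus_j\sigma_j^*\ma{L}
\stackrel{(\ep_j)}{\la}\ol^{\oplus n}
\end{equation}
is the tautological inclusion. Now $(\ma{X},\ma{L},\alpha)$ is a
pre-root, since every non-exceptional component meets a section. Let
$P$ be the closed subscheme where it is horizontal (Lemma
\ref{closed}).

By construction $P$ carries a framed root. Conversely, take a framed
root over $T$ and put $\ma{F}=\pi_*\ma{L}$. By Lemmas \ref{dict} and
\ref{bound}, $f_*\ma{F}$ is locally free of rank $h$, commutes with
base change, generates $\ma{F}$, and is embedded by \eqref{eval} as a
subbundle of $\ol_T^{\oplus n}$. This defines a morphism $T\to P$,
which depends only on the isomorphism class of the framed root. The
two constructions are inverse to each other by Lemma \ref{dict}.
\end{proof}

\subsection{Finiteness}
\begin{prop}
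\label{finite}
The scheme $P$ is finite over $B$.
\end{prop}
\begin{proof}
By \eqref{push} and Lemma \ref{dict}, a limit root on a given curve is
determined by $\w{X}$ and the restrictions of $L$ and $\alpha$ to it.
There are finitely many choices for $\w{X}$ and the $u_i,v_i$, and
then finitely many for the $r$-th root $L_{|\w{X}}$ of
$\w{\pi}^*N(-\sum(u_ip_i+v_iq_i))$. These determine $\alpha_{|\w{X}}$
up to a constant on each connected component, hence up to an
automorphism of $L_{|\w{X}}$. Each limit root has $r^n$ framings. So
$P\to B$ has finite fibers, and it remains to prove that it is proper.

Let $R$ be a discrete valuation ring over $B$, with uniformizer $t$
and fraction field $K$. We must extend a framed root
$(\ma{X}_K,\ma{L}_K,\alpha,\ep_j)$ from $K$ to $R$. Let $\xi$ range
over the generic points of the closed fiber of $\ma{C}_R$. That fiber
is reduced, so each local ring $\ol_\xi$ is a discrete valuation ring
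with uniformizer $t$. For the same reason, for $V\subset\ma{C}_R$
open and any line bundle on $V$:
\begin{equation}
\label{hartogs}
\text{a section over $V_K$ extends to $V$ if it is regular at every
$\xi\in V$.}
\end{equation}
Put $\ma{F}_K=\pi_*\ma{L}_K$. As $\pi_*\ol_{\ma{X}_K}=\ol_{\ma{C}_K}$,
a local section $s$ of $\ma{F}_K$ gives a local section $\alpha(s^r)$
of $\ma{N}_K$. The extension is given by the formula
$$\ma{F}(V):=\{\,s\in\ma{F}_K(V_K)\ :\
\alpha(s^r)\text{ is regular on }V\,\}.$$

\noindent{\bf Step 1.} {\it $\ma{F}$ is a rank one sheaf extending
$\ma{F}_K$.}

The stalk of $\ma{F}_K$ at the generic point of $\Spec\ol_\xi$ is a
line over the fraction field of $\ol_\xi$. In it, the elements $s$
with $\ord_\xi\alpha(s^r)\geq 0$ form a free $\ol_\xi$-module
$\Lambda_\xi$ of rank one, whose generators satisfy
\begin{equation}
\label{order}
0\leq\ord_\xi\alpha(s^r)<r .
\end{equation}
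By \eqref{hartogs}, $\ma{F}(V)$ consists of the sections of $\ma{F}_K$
which lie in $\Lambda_\xi$ for all $\xi\in V$. So $\ma{F}$ is a
quasi-coherent sheaf extending $\ma{F}_K$, with
$\ma{F}_\xi=\Lambda_\xi$. It is flat because it has no $t$-torsion.
For $V$ affine, embed the torsion-free module $\ma{F}_K(V_K)$ in
$\ol(V_K)$. Then \eqref{hartogs} gives $\ma{F}(V)\subset t^{-m}\ol(V)$
for large $m$, so $\ma{F}$ is coherent. Finally
$\ma{F}(V)/t\ma{F}(V)$ embeds in
$\bigoplus_{\xi\in V}\Lambda_\xi/t\Lambda_\xi$, so the closed fiber of
$\ma{F}$ is torsion-free of rank one.

\medskip
\noindent{\bf Step 2.} {\it The maps $\alpha$ and $\ep_j$ extend to
$(\ma{X},\ma{L}):=(\PP(\ma{F}),\ol(1))$.}

Near each point, $\ma{L}$ is generated by a local section $s$ of
$\ma{F}$, and $\alpha(s^r)$ is regular by definition. So $\alpha$
extends. Now let $s$ generate $\ma{F}$ on a neighborhood $V$ of
$\sigma_j$ which lies in the smooth locus and contains only one $\xi$.
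Put $k=\ord_\xi\alpha(s^r)$. The section $t^{-k}\alpha(s^r)$ generates
$\ma{N}$ on $V_K$ and at $\xi$. By \eqref{hartogs}, applied to it and
to its inverse, it generates $\ma{N}$ on $V$. Restricting to
$\sigma_j$, we find that $\ep_j(s)^r\in K$ has valuation $k$. So $r$
divides $k$, and $k=0$ by \eqref{order}. Hence $\ep_j(s)$ is a unit of
$R$, and $\ep_j$ extends to an isomorphism.

\medskip
In particular $\alpha$ is an isomorphism along the $\sigma_j$, so
$(\ma{X},\ma{L},\alpha)$ is a pre-root over $R$. It is horizontal over
$K$, and therefore over $R$ by Lemma \ref{closed}.
\end{proof}

\subsection{The moduli scheme}
\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that we are in the situation of \ref{framed}. The group
$G=(\mu_r)^n$ acts on $P$ by rescaling the $\ep_j$. By Proposition
\ref{finite}, $P$ is affine and $P/G=\Spec\ol(P)^G$ is finite over
$B$. We claim that $P/G$ is a coarse moduli scheme.

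The framings of a family of limit roots over $T$ form a $G$-torsor
$T'\to T$. The morphism $T'\to P$ is equivariant, so it descends to
$T\to P/G$. This defines a natural transformation from $\snf$ to
$P/G$. It is bijective on geometric points, because two framed roots
lie in the same orbit exactly when the underlying limit roots are
isomorphic. Let $\psi$ be a natural transformation from $\snf$ to a
$B$-scheme $Y$. Applied to the family over $P$, it gives a
$G$-invariant morphism $P\to Y$, which factors uniquely through $P/G$.
For any family over $T$, the composite $T\to P/G\to Y$ is the morphism
given by $\psi$, since the two agree on the cover $T'$. This proves
the claim. In characteristic zero $G$-invariants commute with base
change, so the claim remains true after any base change of finite
type.

In general, choose an \'etale surjection $B'\to B$, where $B'$ is a
finite disjoint union of neighborhoods as in \ref{framed}. We have a
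coarse moduli scheme $S'$, finite over $B'$. Its two pull-backs to
$B'\times_BB'$ are coarse moduli schemes for the same functor, so they
are canonically isomorphic. The cocycle condition holds for the same
reason. Finite morphisms satisfy effective \'etale descent, so $S'$
descends to a finite $B$-scheme $\snbar$. The classifying morphisms,
and the factorizations of a given $\psi$, agree over $B'\times_BB'$
and descend as well. Bijectivity on geometric points can be checked
over $B'$. Thus $\snbar$ is a coarse moduli scheme for $\snf$. A
scheme finite over a quasi-projective (or projective) scheme is
quasi-projective (or projective), and the proof is complete.
\end{proof}

\section{Comparison with the fiberwise definition}
\label{compsec}
Call a pre-root a {\em fiberwise root} if all its fibers are limit
roots. This is the definition of a family printed in
\cite[\S 2.1]{CCC}. In this section $T$ is of finite type over $\C$.

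\subsection{Families in normal form}
Let $(\ma{X},\ma{L},\alpha)$ be a fiberwise root over $T$, and let $E$
be an exceptional component over a closed point $t_0$, with orders
$u,v$. We work with analytic germs along $E$. By a theorem of Faltings
(\cite{faltings}; see \cite[\S 2.2.1]{jarvis2}), near the node below
$E$ the family $\ma{C}$ has an equation $xy=wz$, where $w,z$ are
functions on $T$ vanishing at $t_0$, and $\pi_*\ma{L}$ has generators
$s_0,s_1$ with the defining relations
\begin{equation}
\label{model}
xs_0=ws_1,\qquad ys_1=zs_0 .
\end{equation}
These are then equations for $\ma{X}$ in $\ma{C}\times\PP^1$, and
$\ma{L}=\ol(1)$. We say that the family is {\em in normal form} along
$E$ if these data, and a trivialization of $\ma{N}$, can be chosen so
that
$$w^u=z^v,\qquad
\alpha=x^us_1^{-r}\ \text{ on }\{s_1\neq 0\},\qquad
\alpha=y^vs_0^{-r}\ \text{ on }\{s_0\neq 0\}.$$
This is the conclusion of \cite[Lemma 3.1.1]{CCC}. It is also the
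condition by which Jarvis singles out the objects of {\scshape Root}
among his quasi-roots \cite[\S 2.2.3]{jarvis2}.
\begin{prop}
\label{comp}
A fiberwise root over $T$ is horizontal if and only if it is in normal
form along every exceptional component. This always holds if $T$ is
reduced or $r\leq 2$.
\end{prop}
\begin{proof}
Give $x,y,s_0,s_1$ the weights $1,-1,-1,0$, and give weight $0$ to
functions on $T$. The equations \eqref{model} are homogeneous, so
functions and sections of $\ma{M}$ near $E$ are convergent sums of
their homogeneous parts. Let $\theta$ multiply the part of weight $k$
by $k$. If we trivialize $\omega$ by its generator $dx/x=-dy/y$, then
$d=\theta$, and the connections on $\ma{M}$ near $E$ are the operators
$\theta-\gamma$, with $\gamma$ a function.

The part of $\alpha$ of weight $u$ is given on the two charts by
$$\alpha_u=ax^us_1^{-r},\qquad \alpha_u=by^vs_0^{-r}.$$
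Here $a,b$ are functions on $T$. They are units because $\alpha$ has
orders $u,v$ over $t_0$, and $aw^u=bz^v$ by \eqref{model}. So if
$\alpha$ is a unit times a section of weight $u$, rescaling $s_0$ and
$s_1$ puts it in normal form.

Suppose that $\theta\alpha=\gamma\alpha$. Write
$\gamma=\gamma_0+\theta\ph$, with $\gamma_0$ a function on $T$, and
put $\alpha'=e^{-\ph}\alpha$. Then $(k-\gamma_0)\alpha'_k=0$ for all
$k$. Taking $k=u$ gives $\gamma_0=u$, and then $\alpha'_k=0$ for
$k\neq u$. So the family is in normal form.

Conversely, in normal form the connection $\theta-u$ kills $\alpha$
near $E$. Off the exceptional components $\alpha$ generates $\ma{M}$,
and exactly one connection kills it. Over an Artinian closed subscheme
of $T$ these connections glue, and the result is algebraic by GAGA. So
$T^\nabla$ contains all such subschemes, and $T^\nabla=T$.

The case of reduced $T$ is Remark \ref{reduced}. If $r=1$ there are no
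exceptional components. If $r=2$, then $u=v=1$. For $k\geq 2$, a
section of weight $k$ is an $\ol_T$-multiple of $s_1^{k-2}s_0^{-k}$ on
$\{s_0\neq 0\}$. It is therefore determined by its restriction to
$\{s_1\neq 0\}$, where it is an $\ol_T$-multiple of $x^ks_1^{-2}$.
Hence $\alpha_k$ is a multiple of $x^{k-1}\alpha_1$. Symmetrically,
$\alpha_k$ is a multiple of $y^{1-k}\alpha_1$ for $k\leq 0$. So
$\alpha$ is a unit times $\alpha_1$.
\end{proof}

\subsection{An example}
Jarvis observed that fiberwise conditions leave room for nilpotent
terms in $\alpha$ (\cite{jarvis1}, \cite[\S 2.2.3]{jarvis2}). The
comparison of coefficients at the end of the proof of
\cite[Lemma 3.1.1]{CCC} shows only that these terms are killed by
powers of $w$ or $z$. The following example shows that they have to be
excluded by definition.
\begin{example}
\label{ex}
Let $r\geq 3$, let $Y$ be an elliptic curve, and let $C$ be obtained
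from $Y$ by identifying two distinct points $p$ and $q$. Take
$B=\Spec\C$ and $N=\ol_C$. We claim that the functor of all fiberwise
roots has no coarse moduli scheme finite over $B$.

For $s\in\Pic^{-1}Y$, let $\w{L}_s$ be the corresponding line bundle,
and define $a(s)\in Y$ by
$$\w{L}_s^{\otimes r}\simeq\ol_Y\bigl(-(r-2)p-q-a(s)\bigr)
\subset\ol_Y .$$
Choose $s_*$ with $a(s_*)=p$. Over a small connected open neighborhood
$S$ of $s_*$, these bundles and inclusions form a family on
$Y\times S$. Let $X=Y\cup E$ be the blow-up of $C$. Shrinking $S$,
glue the $\w{L}_s$ to $\ol_E(1)$ to get a line bundle $\ma{L}$ on
$X\times S$. The inclusions vanish along $p\times S$ and $q\times S$,
so they extend by zero over $E\times S$. This gives a pre-root over
$S$. Its fiber at $s_*$ is a limit root, with orders $r-1$ and $1$. So
its restriction to every infinitesimal neighborhood of $s_*$ is a
fiberwise root.

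Let $\ov{J}$ be the compactified Jacobian of the integral curve $C$,
the projective moduli scheme of its rank one sheaves of degree zero
\cite{AK}. The rule $\ma{L}\mapsto\pi_*\ma{L}$ is a natural
transformation from fiberwise roots to $\ov{J}$. If it factored
through a finite scheme, the morphism $S\to\ov{J}$ would send all
infinitesimal neighborhoods of $s_*$ into one finite subscheme, and so
it would be constant. But it is injective, because $\w{\pi}_*\w{L}_s$
determines $\w{L}_s$. This proves the claim.
\end{example}

\end{document}
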